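\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The factorial conjecture for multigraded modules]{The factorial conjecture for symmetric algebras of multigraded modules}
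\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular domain and let $E$ be a finitely generated $R$-module. The factorial conjecture of Herzog, Simis and Vasconcelos predicts that $\pd_R(E)\leq 1$ whenever the symmetric algebra of $E$ is factorial. We prove it, over any field and in any dimension, when $R$ is an affine algebra and $E$ is graded with respect to a grading of complexity at most one. For gradings of complexity $c$ we reduce the conjecture to primes of height at most $c+\sqrt{2c}+3$. We also prove it, with no grading, for direct sums of two or more copies of a module. The general case is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian regular factorial domain and let $E$ be a finitely generated $R$-module. We are concerned with unique factorization in the \emph{symmetric algebra}
$$\Sym(E)=\bigoplus_{t\geq 0}\Sym^t(E).$$

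Samuel \cite{Sam} proved in 1964 that $\Sym(E)$ is factorial if and only if every $\Sym^t(E)$ is a reflexive $R$-module. This does not force $E$ to be projective. It does force the following bound on the minimal numbers of generators of the localizations of $E$ (cf.\ Lemma \ref{necessary}):
$$(\mathcal F_2)\qquad \mu(E_\fp)\leq \rank(E)+\hgt(\fp)-2 \quad\text{for each prime $\fp$ such that $E_\fp$ is not free.}$$
For modules of projective dimension at most one the bound is also sufficient:

\begin{thm}[Avramov \cite{Av}]\label{Avramov}
Let $R$ be a regular factorial domain and let $E$ be a finitely generated $R$-module with $\pd_R(E)\leq 1$. If $E$ satisfies $(\mathcal F_2)$, then $\Sym(E)$ is factorial and is locally a complete intersection.
\end{thm}

Herzog, Simis and Vasconcelos proposed that there are no other examples.

\begin{conj}[Factorial conjecture \cite{HSV}]\label{conj}
If $R$ is regular and $\Sym(E)$ is factorial, then $\pd_R(E)\leq 1$.
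\end{conj}

Projective dimension two cannot occur; we refer to \cite{HSV} and \cite{Vas} for this and for other evidence. The difficulty is that a counterexample yields a nonfree vector bundle of rank at most $h-2$ on the punctured spectrum of a regular local ring of dimension $h$. Such bundles exist, but little is known about them.

In this note we prove the conjecture for two classes of modules, with no restriction on the dimension or the characteristic. Suppose that $R$ is finitely generated over a field $k$ and is graded by $\ZZ^m$, with $k$ in degree zero. Let $\rho$ be the rank of the group generated by the degrees of the nonzero homogeneous elements of $R$. The \emph{complexity} of the grading is $c=\dim(R)-\rho$. For instance, the fine grading of a polynomial ring has complexity zero, and one passes to complexity one by declaring two distinct monomials to have the same degree. Our first result is:

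\begin{thm}\label{main1}
Let $R$ be a regular factorial domain, finitely generated over a field, with a $\ZZ^m$-grading of complexity at most one. For a finitely generated graded $R$-module $E$ the following are equivalent:
\begin{enumerate}
\item $\Sym(E)$ is factorial.
\item $E$ is reflexive and satisfies $(\mathcal F_2)$.
\item $\pd_R(E)\leq 1$ and $E$ satisfies $(\mathcal F_2)$.
\end{enumerate}
\end{thm}

For coarser gradings we show that a counterexample must already be visible in bounded codimension:

\begin{thm}\label{main2}
Let $R$ be a regular factorial domain, finitely generated over a field, with a $\ZZ^m$-grading of complexity $c$, and let $E$ be a finitely generated graded $R$-module. Assume:
\begin{enumerate}
\item $\Sym(E)$ is factorial.
\item $\pd_{R_\fp}(E_\fp)\leq 1$ for each homogeneous prime $\fp$ of height at most $c+\sqrt{2c}+3$.
\end{enumerate}
Then $\pd_R(E)\leq 1$.
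\end{thm}

Both theorems rest on a lower bound for the rank of a graded vector bundle, which we establish in Section \ref{bundles}. The closest earlier results are the theorem of Kaneyama \cite{Ka} and Klyachko \cite{Kl} that toric bundles of rank less than $n$ on $\mathbb P^n$ split, and its extension to certain subtori by Ilten and S\"u\ss\ \cite{IS}. Our induction on extreme degrees is in the spirit of the proofs of binomial bounds for multigraded Betti numbers by Evans--Griffith \cite{EG2}, Santoni \cite{San} and Charalambous \cite{Ch}. For the bundles that arise from Conjecture \ref{conj} the bound is quadratic in the rank of the grading. Consequently, for modules over a polynomial ring in $d$ variables that are locally free away from the origin, a grading of rank about $\sqrt{2d}$ is enough; see Corollary \ref{isolated}.

The second class of modules needs no grading. In Section \ref{factorial} we combine the theorem of Auslander \cite{Au} and Lichtenbaum \cite{Li} on torsion-free tensor products with Briggs' theorem on conormal modules \cite{Br} to prove:

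\begin{thm}\label{main3}
Let $R$ be a regular domain and let $E$ be a finitely generated $R$-module. If $\Sym(E^{\oplus n})$ is a domain for some $n\geq 2$, then $\pd_R(E)\leq 1$. In particular, Conjecture \ref{conj} holds for $E^{\oplus n}$.
\end{thm}

These results fall short of the full conjecture. In particular they do not decide it for an arbitrary module that carries only the standard grading. Example \ref{Vetter} shows that the numerical argument behind Theorem \ref{main1} cannot reach that case.

\section{On the ranks of graded vector bundles}\label{bundles}

Throughout this section $\Gamma=\ZZ^m$, and $S$ is a Noetherian $\Gamma$-graded ring with a homogeneous prime ideal $\fn$ such that:
\begin{itemize}
\item every homogeneous element of $S$ outside $\fn$ is a unit;
\item $S_\fn$ is regular of dimension $h\geq 1$, and $\fn$ is generated by homogeneous elements $y_1,\dots,y_h$.
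\end{itemize}
We write $\Gamma_0$ for the group of degrees of the nonzero homogeneous elements of $S/\fn$. We write $f$ for the dimension of the span of $\deg(y_1),\dots,\deg(y_h)$ in $(\Gamma/\Gamma_0)\otimes_\ZZ\QQ$. If $h\geq 2$, then each ring $S/(y_i)$ satisfies the same hypotheses, with $h-1$ in place of $h$ and with the same group $\Gamma_0$.

We begin with some elementary facts.

\begin{lem}\label{basic}
Let $N$ be a graded $S$-module.
\begin{enumerate}
\item If $N_\fn=0$, then $N=0$.
\item If $N_\fn$ has finite length, then $N$ is finitely generated and is killed by a power of $\fn$.
\item The degree of each nonzero homogeneous element of $S$ lies in $\Gamma_0+\sum_i\ZZ\deg(y_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N_\fn=0$, then the annihilator of a homogeneous element of $N$ is a homogeneous ideal not contained in $\fn$, so it contains a unit. This proves (1). For (2), choose finitely many homogeneous elements that generate $N_\fn$. Apply (1) to the quotient of $N$ by these elements, and to $\fn^aN$ for $a\gg0$.

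Let $s\neq 0$ be homogeneous. By (1) its image in $S_\fn$ is nonzero, so Krull's intersection theorem gives an integer $a\geq 0$ with $s\in\fn^a\setminus\fn^{a+1}$. Write $s=\sum_{|\alpha|=a}s_\alpha y^\alpha$, where $s_\alpha$ is homogeneous of degree $\deg(s)-\deg(y^\alpha)$. Some $s_\alpha$ lies outside $\fn$, and (3) follows.
\end{proof}

By a \emph{bundle} we mean a finitely generated graded $S$-module $M$ such that $M_\fn$ is locally free on the punctured spectrum of $S_\fn$. Its rank is the rank of $M_\fn$. We denote by $H^j(M)$ the cohomology of the \v{C}ech complex
$$C(M):\qquad 0\to\bigoplus_i M_{y_i}\to\bigoplus_{i<l}M_{y_iy_l}\to\cdots\to M_{y_1\cdots y_h}\to 0,$$
placed in cohomological degrees $0,\dots,h-1$. These are graded modules. For $j\geq 1$ the localization $H^j(M)_\fn$ is the local cohomology module $H^{j+1}_\fn(M_\fn)$. By local duality it has finite length when $M$ is a bundle and $1\leq j\leq h-2$.

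Suppose $h\geq 2$, let $M$ be a bundle and let $y$ be one of the $y_i$. Then $M/yM$ is a bundle over $S/(y)$ of the same rank as $M$. The kernel of $y$ on $M$ is killed by a power of $\fn$, by Lemma \ref{basic}(2). Hence $y$ is injective on $C(M)$, and there are exact sequences of graded modules
\begin{equation}\label{les}
H^{j-1}(M/yM)\longrightarrow H^j(M)(-\deg y)\stackrel{y}{\longrightarrow}H^j(M)\longrightarrow H^j(M/yM).
\end{equation}

\begin{lem}\label{restrict}
Let $M$ be a bundle with $H^j(M)\neq 0$, where $1\leq j\leq h-2$, and let $y=y_h$.
\begin{enumerate}
\item Both $H^{j}(M/yM)$ and $H^{j-1}(M/yM)$ are nonzero.
\item Assume $f=h$. Then there is a decomposition $M/yM=\bigoplus_{w\in\QQ}N_w$ into bundles over $S/(y)$, which does not depend on $j$, and there are numbers $a<b$ such that $H^j(N_a)\neq 0$ and $H^{j-1}(N_b)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $B=H^j(M)$. By Lemma \ref{basic}(2), $B$ is finitely generated and is killed by a power of $\fn$. Thus $y$ acts nilpotently on $B$, so it has nonzero kernel and nonzero cokernel. Now (1) follows from \eqref{les}.

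Assume $f=h$. Then there is a homomorphism $\lambda\colon\Gamma\to\QQ$ that vanishes on $\Gamma_0$ and on $\deg(y_1),\dots,\deg(y_{h-1})$, and satisfies $\lambda(\deg y)=1$. We call $\lambda(\deg x)$ the \emph{weight} of a homogeneous element $x$. By Lemma \ref{basic}(3) the ring $S/(y)$ is concentrated in weight zero. Therefore the part $N_w$ of $M/yM$ of weight $w$ is a direct summand, and $H^i(N_w)$ is the part of $H^i(M/yM)$ of weight $w$, for every $i$.

The module $B$ has a finite filtration whose factors are finitely generated graded $S/\fn$-modules, so only finitely many weights occur in it. Let $a$ be the smallest of them and let $b-1$ be the largest; then $a<b$. The part of $B$ of weight $a$ meets $yB$ trivially, so by \eqref{les} it embeds in $H^j(N_a)$. The part of $B$ of weight $b-1$ is killed by $y$, and it has weight $b$ in $B(-\deg y)$. By \eqref{les} it is a quotient of $H^{j-1}(N_b)$.
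\end{proof}

\begin{prop}\label{binomial}
Assume $f=h$. If $M$ is a bundle and $H^j(M)\neq0$ for some $j$ with $0\leq j\leq h-1$, then
$$\rank(M)\geq\binom{h-1}{j}.$$
\end{prop}

\begin{proof}
A bundle of rank zero is killed by a power of $\fn$, so its \v{C}ech complex vanishes. This settles the cases $j=0$ and $j=h-1$, and hence all cases with $h\leq 2$. Suppose $1\leq j\leq h-2$. The degrees of $y_1,\dots,y_{h-1}$ are independent modulo $\Gamma_0$, so we may apply induction on $h$ to the two distinct summands provided by Lemma \ref{restrict}(2). We obtain
\[\rank(M)\geq\rank(N_a)+\rank(N_b)\geq\binom{h-2}{j}+\binom{h-2}{j-1}=\binom{h-1}{j}.\qedhere\]
\end{proof}

In dimension four we shall need slightly more.

\begin{lem}\label{four}
Assume $f=h=4$. If $M$ is a bundle with $H^1(M)\neq0$ and $H^2(M)\neq0$, then $\rank(M)\geq4$.
\end{lem}

\begin{proof}
We use Lemma \ref{restrict}(2), and apply Proposition \ref{binomial} over $S/(y_4)$. The case $j=1$ gives $a<b$ with $\rank(N_a)\geq2$ and $\rank(N_b)\geq1$. The case $j=2$ gives $a'<b'$ with $\rank(N_{a'})\geq1$ and $\rank(N_{b'})\geq2$. If $a\neq b'$, then $\rank(M)\geq 2+2$. If $a=b'$, then $a'<a<b$, and so $\rank(M)\geq 1+2+1$.
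\end{proof}

We can now drop the assumption that $f=h$.

\begin{thm}\label{rank}
Let $M$ be a bundle. Assume:
\begin{enumerate}
\item $f\geq4$.
\item $H^j(M)\neq0$ for some $j$ with $2\leq j\leq h-3$.
\end{enumerate}
Then $\rank(M)\geq\max\left\{4,\binom{f-1}{2}\right\}$.
\end{thm}

\begin{proof}
Note that (2) forces $h\geq5$. Number the $y_i$ so that the degrees of $y_1,\dots,y_f$ are independent modulo $\Gamma_0$.

Suppose $h>\max\{f,5\}$, and set $j'=\min\{j,h-4\}$. Then $j'$ is $j$ or $j-1$, so $H^{j'}(M/y_hM)\neq0$ by Lemma \ref{restrict}(1). Moreover $2\leq j'\leq(h-1)-3$. Thus $M/y_hM$ satisfies our hypotheses over $S/(y_h)$, with the same rank and the same value of $f$. Repeating this step, we may assume $h=\max\{f,5\}$.

If $f\geq5$, then $h=f$ and $2\leq j\leq f-3$. Proposition \ref{binomial} gives
$$\rank(M)\geq\binom{f-1}{j}\geq\binom{f-1}{2}\geq6.$$
If $f=4$, then $h=5$ and $j=2$. By Lemma \ref{restrict}(1), both $H^1(M/y_5M)$ and $H^2(M/y_5M)$ are nonzero. Lemma \ref{four} now shows that $\rank(M)\geq4$.
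\end{proof}

\section{Factoriality of $\Sym(E)$ and the projective dimension of $E$}\label{factorial}

In this section we prove the theorems stated in the introduction, and then test their hypotheses on examples. The next lemma is well known (cf.\ \cite{Sam} and \cite{HSV}); we include the short argument.

\begin{lem}\label{necessary}
Let $R$ be a regular factorial domain and let $E$ be a finitely generated $R$-module. If $\Sym(E)$ is factorial, then $E$ is reflexive and satisfies $(\mathcal F_2)$.
\end{lem}

\begin{proof}
By Samuel's theorem every $\Sym^t(E)$ is reflexive; in particular so is $E$. To check $(\mathcal F_2)$ we may assume that $(R,\fm)$ is local and that $E$ is not free. Then $\dim(R)\geq3$. An $R$-regular sequence of length two in $\fm$ is regular on each nonzero reflexive module, and hence on $A=\Sym(E)$. The ring $A$ is a finitely generated domain over $R$ of transcendence degree $\rank(E)$, and $A/\fm A$ is a polynomial ring in $\mu(E)$ variables. Therefore
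\[\mu(E)=\dim(A/\fm A)\leq\dim(A)-2\leq\rank(E)+\dim(R)-2.\qedhere\]
\end{proof}

The following result is the core of the graded case.

\begin{thm}\label{height}
Let $R$ be a regular domain, finitely generated over a field $k$, with a $\ZZ^m$-grading of complexity $c$. Let $E$ be a finitely generated graded $R$-module and let $\fp$ be a prime ideal of height $h$. Assume:
\begin{enumerate}
\item $E$ is reflexive and satisfies $(\mathcal F_2)$.
\item $\fp$ is minimal among the primes at which $E$ has projective dimension at least two.
\end{enumerate}
Then $\fp$ is homogeneous and $h\geq5$. Furthermore, if $h\geq c+4$, then
$$\max\left\{4,\binom{h-c-1}{2}\right\}\leq h-2.$$
\end{thm}

\begin{proof}
The prime $\fp$ is minimal in the support of the graded module $\bigoplus_{i\geq2}\Ext^i_R(E,R)$, so it is homogeneous. Let $S$ be obtained from $R$ by inverting the homogeneous elements outside $\fp$, and set $\fn=\fp S$. Then $S_\fn=R_\fp$. Choose homogeneous elements $y_1,\dots,y_h$ of $\fp$ that form a regular system of parameters of $R_\fp$. They generate $\fn$, because the homogeneous ideal $(y_1,\dots,y_h):_S\fn$ is not contained in $\fn$ and hence contains a unit. We are therefore in the situation of Section \ref{bundles}, and we keep its notation.

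We claim that
\begin{equation}\label{fbound}
f\geq h-c.
\end{equation}
Nonzero homogeneous elements of the domain $R/\fp$ with linearly independent degrees are algebraically independent over $k$, since distinct monomials in them are nonzero and have distinct degrees. Thus $\rank(\Gamma_0)\leq\dim(R/\fp)=\dim(R)-h$. As $R\subseteq S$, Lemma \ref{basic}(3) gives
$$\dim(R)-c\leq\rank(\Gamma_0)+f\leq\dim(R)-h+f,$$
which proves the claim.

Choose homogeneous elements of $E$ that minimally generate $E_\fp$. By Lemma \ref{basic}(1) they generate $E\otimes_RS$. This yields an exact sequence of graded $S$-modules
$$0\to Z\to F\to E\otimes_RS\to0$$
in which $F$ is free of rank $\mu(E_\fp)$. By (2), $Z$ is a bundle and $Z_\fn$ is not free. By $(\mathcal F_2)$,
\begin{equation}\label{small}
r:=\rank(Z)=\mu(E_\fp)-\rank(E)\leq h-2.
\end{equation}
Since $E_\fp$ is reflexive and not free, $\depth(Z_\fn)=\depth(E_\fp)+1\geq3$.

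Suppose $Z_\fn$ had projective dimension one. Its minimal presentation matrix would have size $(s+r)\times s$ for some $s\geq1$, and the ideal of maximal minors would be primary to $\fp R_\fp$. By the theorem of Macaulay and Eagon--Northcott \cite{EN}, that ideal has height at most $r+1$. This contradicts \eqref{small}. Hence $\pd(Z_\fn)\geq2$, and the Auslander--Buchsbaum formula gives
$$3\leq\depth(Z_\fn)\leq h-2.$$
In particular $h\geq5$. Moreover $H^j(Z)\neq0$ for $j=\depth(Z_\fn)-1$, and $2\leq j\leq h-3$.

If $h\geq c+4$, then $f\geq h-c\geq 4$ by \eqref{fbound}. The last assertion now follows from Theorem \ref{rank} and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{necessary} shows that (1) implies (2), and Theorem \ref{Avramov} shows that (3) implies (1). Assume (2), and suppose that $\pd_R(E)\geq2$. Choose a prime $\fp$ as in Theorem \ref{height}. Its height $h$ satisfies $h\geq5\geq c+4$. Since $c\leq1$, we obtain
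$$4\leq h-2\qquad\text{and}\qquad\binom{h-2}{2}\leq h-2.$$
The first inequality says that $h\geq6$ and the second that $h\leq5$. This contradiction proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\pd_R(E)\geq2$. By Lemma \ref{necessary} we may choose a prime $\fp$ of height $h$ as in Theorem \ref{height}. It is homogeneous, so hypothesis (2) shows that $u=h-c-2$ satisfies $u>1+\sqrt{2c}$. In particular $u\geq 2$, that is, $h\geq c+4$. Theorem \ref{height} yields $\binom{u+1}{2}\leq u+c$, or equivalently $u(u-1)\leq2c$. This is impossible, because $(u-1)^2>2c$.
\end{proof}

When the projective dimension is controlled away from the origin, much coarser gradings suffice.

\begin{cor}\label{isolated}
Let $R=k[x_1,\dots,x_d]$ be graded by $\ZZ^m$ so that the $x_i$ are homogeneous, and let $\rho$ be the rank of the group generated by their degrees. Let $E$ be a finitely generated graded $R$-module. Assume:
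\begin{enumerate}
\item $\rho\geq4$ and $\binom{\rho-1}{2}\geq d-1$.
\item $\pd_{R_\fp}(E_\fp)\leq1$ for each prime $\fp\neq(x_1,\dots,x_d)$.
\end{enumerate}
If $\Sym(E)$ is factorial, then $\pd_R(E)\leq1$.
\end{cor}

\begin{proof}
Otherwise, by Lemma \ref{necessary}, Theorem \ref{height} applies with $\fp=(x_1,\dots,x_d)$, $h=d$ and $c=d-\rho$. It gives $\binom{\rho-1}{2}\leq d-2$, contrary to (1).
\end{proof}

We turn to Theorem \ref{main3}, for which we need two known results.

\begin{thm}[Auslander \cite{Au}, Lichtenbaum \cite{Li}]\label{AL}
Let $M$ and $N$ be nonzero finitely generated modules over a regular local ring $R$. If $M\otimes_RN$ is torsion-free, then $\Tor^R_i(M,N)=0$ for all $i\geq1$.
\end{thm}

\begin{thm}[Briggs \cite{Br}]\label{Briggs}
Let $J$ be a proper ideal of finite projective dimension in a Noetherian local ring $Q$. If $J/J^2$ has finite projective dimension over $Q/J$, then $J$ is generated by a regular sequence.
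\end{thm}

\begin{prop}\label{tensor}
Let $(R,\fm)$ be a regular local ring and let $E$ be a finitely generated $R$-module. If $E\otimes_R\Sym^t(E)$ is torsion-free for all $t\geq0$, then $\pd_R(E)\leq1$.
\end{prop}

\begin{proof}
We may assume $E\neq0$. Set $A=\Sym(E)$. By Theorem \ref{AL}, $\Tor^R_i(E,A)=0$ for all $i\geq1$. Choose an exact sequence $0\to Z\to F\to E\to0$ with $F$ free of finite rank. Then $A=B/J$, where $B=\Sym(F)$ is a polynomial ring over $R$ and $J=ZB$.

Consider the natural surjection followed by the conormal map:
$$Z\otimes_RA\longrightarrow J/J^2\longrightarrow\Omega_{B/R}\otimes_BA=F\otimes_RA.$$
The composite is induced by the inclusion $Z\subseteq F$, so its kernel is $\Tor_1^R(E,A)=0$. Hence $J/J^2\cong Z\otimes_RA$. As $\Tor^R_i(Z,A)=0$ for all $i\geq1$, a finite free resolution of $Z$ over $R$ induces one of $J/J^2$ over $A$.

Let $\fM=\fm B+FB$. The ring $B_\fM$ is regular, so Theorem \ref{Briggs} shows that $J_\fM$ is generated by a regular sequence. Since $J/\fM J\cong Z/\fm Z$, it follows that $\mu(Z)=\hgt(J_\fM)$. Let $K$ be the fraction field of $R$. The kernel of the map $B\to\Sym_K(E\otimes_RK)$ is a prime of height $\rank(Z)$ that contains $J$ and is contained in $\fM$. Therefore $\mu(Z)\leq\rank(Z)$, and $Z$ is free.
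\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $R$ is local. The domain $\Sym(E^{\oplus n})$ contains $R$, so it is a torsion-free $R$-module. As $n\geq2$, each $E\otimes_R\Sym^t(E)$ is a direct summand of it. Now apply Proposition \ref{tensor}.
\end{proof}

Together with Lemma \ref{necessary} and Theorem \ref{Avramov}, this gives a complete criterion:

\begin{cor}
Let $R$ be a regular factorial domain, let $E$ be a finitely generated $R$-module and let $n\geq2$. Then $\Sym(E^{\oplus n})$ is factorial if and only if $\pd_R(E)\leq1$ and
$$n\bigl(\mu(E_\fp)-\rank(E)\bigr)\leq\hgt(\fp)-2$$
for each prime $\fp$ such that $E_\fp$ is not free.
\end{cor}

In the examples below, $R=k[x_1,\dots,x_d]$ and $\fm=(x_1,\dots,x_d)$.

\begin{eg}
Theorem \ref{main3} fails for $n=1$. Indeed $\Sym(\fm)$ is the Rees algebra of $\fm$, which is a domain, while $\pd_R(\fm)=d-1$.
\end{eg}

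\begin{eg}
The constant $2$ in $(\mathcal F_2)$ is needed in order to deduce $\pd_R(E)\leq 1$ in Theorem \ref{main1}, even for the fine grading. Let $d\geq4$ and let $E$ be the $(d-2)$nd syzygy of $k$ in the Koszul complex. Then $E$ is $\ZZ^d$-graded, reflexive and locally free away from $\fm$. It satisfies $\mu(E_\fm)=\rank(E)+d-1$, and it has projective dimension two.
\end{eg}

Our last example, built from the modules of Vetter \cite{Ve} and Tango \cite{Ta}, shows that the implication from (2) to (3) in Theorem \ref{main1} is false for the standard grading.

\begin{eg}\label{Vetter}
Let $k$ be algebraically closed, let $d\geq5$ and let $V=k^d$, with basis $e_1,\dots,e_d$. The decomposable vectors in $\bigwedge^2V$ form a cone of dimension $2d-3$. We may therefore choose a subspace $W$ of codimension $2d-3$ that meets this cone only in $0$. Multiplication by $\sum e_i\otimes x_i$ gives a complex
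$$0\to R(-2)\to V\otimes_kR(-1)\to\bigl(\textstyle\bigwedge^2V/W\bigr)\otimes_kR.$$
At each nonzero point of $V$ the two maps have ranks $1$ and $d-1$. By the acyclicity lemma the complex resolves its cokernel $Z$. Thus $Z$ is locally free of rank $d-2$ away from $\fm$, and $\depth(Z_\fm)=d-2\geq3$.

A homogeneous generating set of $\Hom_R(Z,R)$ defines an embedding of $Z$ in a graded free module $F$, which is locally split away from $\fm$; this is the pushforward construction of \cite{EG}. The cokernel $E$ is locally free away from $\fm$ and has depth at least two at $\fm$, so it is reflexive. It satisfies $(\mathcal F_2)$, because $\rank(F)-\rank(E)=d-2$. However $\pd_R(E)=3$. A proof of Conjecture \ref{conj} in general must therefore use more about the symmetric powers of $E$ than is recorded in Lemma \ref{necessary}.
\end{eg}

\end{document}
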